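\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bMA}{\mathbb{MA}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cMA}{\mathcal{MA}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fh}{f_{\mathrm{hom}}}
\newcommand{\Ah}{\bA_{\mathrm{hom}}}
\DeclareMathOperator{\dive}{\mathsf{div}}
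\DeclareMathOperator{\Eff}{\mathsf{Eff}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Dynamical optimal transport on degenerate random graphs]{Homogenisation of dynamical optimal transport on degenerate random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large-scale behaviour of dynamical optimal transport on stationary ergodic random graphs that may have large holes, long edges, unbounded degrees and degenerate weights. The cost of an edge is a convex function of the flux and the two adjacent masses, which may take the value $+\infty$ and vanishes when the flux does. We prove almost sure $\Gamma$-convergence of the action, together with its boundary values, to a continuous transport problem whose energy density is given by a cell formula on the probability space.

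For superlinear costs, connectedness is the only geometric hypothesis. For costs of Wasserstein type we use a first-passage condition, which cannot be omitted. We verify it for supercritical percolation clusters and, with no moment assumption on the weights, for Poisson--Delaunay graphs. As an application, the Poisson--Voronoi finite-volume discretisation of $\bW_2$ has the limit $c\,\bW_2$ with a constant $c<1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Benamou--Brenier formula \cite{BB00} has a counterpart on graphs, introduced in \cite{Maa11,Mie11,CHLZ12} in order to write Markov chains as gradient flows. On large scales this discrete problem remembers the fine structure of the graph. It converges to the Wasserstein distance $\bW_2$ on the cubic lattice \cite{GiM13} and on random geometric graphs of diverging degree \cite{GT20}, but on regular finite-volume meshes it does so only under an isotropy condition \cite{GKM20}. For periodic graphs, Gladbach, Kopfer, Maas and Portinale \cite{GKMP23} identified the limit for general convex costs by means of a cell formula.

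Much less is known for stationary random graphs. Gladbach and Kopfer \cite{GK24} treated the quadratic cost, and Gladbach, Maas and Portinale \cite{GMP24} treated static flow problems with Lipschitz costs. Both papers assume that holes and edges have bounded size and that path lengths are uniformly controlled by Euclidean distances. The first also assumes bounded degrees and uniformly elliptic weights. Neither applies to a Poisson point cloud or to a percolation cluster. The Poisson case is posed as a challenge in \cite{GMP24}, and unbounded degrees are left open in \cite{GK24}. For nonlinear mobilities \cite{DNS09} we know of no stochastic homogenisation result, even on a lattice with random weights.

This paper develops a homogenisation theory that covers these graphs and costs.

\subsection*{Main results}

The following description is informal; precise statements are in Section~\ref{sec:results}.

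\subsubsection*{The discrete problem}
Let $(\cX,\cE)$ be a connected, stationary and ergodic random graph in $\R^d$. Each edge $e=(x,y)$ carries a random convex cost $F_e(r,r',j)\in[0,\infty]$ for sending a flux $j$ while the masses at its endpoints are $r$ and $r'$. Mass at rest costs nothing. At scale $\eps$ we consider the action
\[
 \cA_\eps(m)=\inf_J\Big\{\int_0^1\eps^d\sum_e F_e\big(m_t(x),m_t(y),J_t(e)\big)\dd t\ :\ \eps\,\partial_t m+\dive J=0\Big\}.
\]
Examples are discrete $p$-Wasserstein distances with arbitrary means, distances with concave mobility on $\R_+$, and flows subject to capacities or speed limits.

\subsubsection*{Convergence of the action}
Let $\fh$ be the lower semicontinuous envelope of
\[
 (\rho,j)\mapsto\inf\big\{\av{F(m,J)}\ :\ m,J\text{ stationary},\ \av m=\rho,\ \dive J=0,\ \Eff(J)=j\big\},
\]
where $\av\cdot$ is the expectation per unit volume and $\Eff(J)$ is the mean flux. Theorem~\ref{thm:main} states:
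\begin{center}
\emph{Almost surely, $\cA_\eps$ $\Gamma$-converges to the continuous action with density $\fh$,\\ jointly with the initial and final data.}
\end{center}
The upper bound needs no further hypothesis. We prove the lower bound in two regimes.

In the \emph{superlinear} regime, a flux cannot concentrate at bounded cost, however the mass is arranged. This is the case for sublinear mobilities and capacity constraints. Here we assume nothing more about the graph.

In the \emph{linear} regime, which contains the Wasserstein distances, mass and flux may concentrate together on exceptional paths. Homogenisation can then fail (Example~\ref{ex:fail}). We assume that the graph has a well-connected core whose complement has small components.

\subsubsection*{Poisson clouds and percolation clusters}
The hypotheses of the linear regime hold on supercritical percolation clusters and on Poisson--Delaunay graphs (Theorem~\ref{thm:examples}). In the latter case the weights may be arbitrary positive functions of the two adjacent cells. For $p$-homogeneous costs the limit is the $p$-Wasserstein distance of a norm (Corollary~\ref{cor:Wp}). Finite volumes on a Poisson--Voronoi mesh have an isotropic limit, but it is not the expected one: the effective mobility is strictly larger than the mobility being discretised (Theorem~\ref{thm:voronoi}).

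\subsubsection*{Related works}
The hypotheses of \cite{GK24} imply ours for ergodic graphs of finite intensity. For convex scalar costs, Corollary~\ref{cor:bvp} and Theorem~\ref{thm:examples} answer the question of \cite{GMP24} at the level of the minimal costs. Boundary value problems with linear growth on periodic graphs were settled in \cite{PQ23}. We do not treat the non-convex and multi-species costs of \cite{GMP24}. Nor do we treat congestion terms or costs that are not sums over edges, which the periodic theory allows.

Cell formulas on the probability space are classical \cite{JKO94}. Our dual correctors follow the minimax approach to Hamilton--Jacobi equations \cite{KRV06}, and are related to the variational formula of first-passage percolation \cite{Kri16}. Sublinear correctors were used for unbounded convex integrands in \cite{DG16}. For gradient energies on degenerate graphs and point clouds, see \cite{NSS17,BC23,Fag23}. The block construction in Section~\ref{sec:examples} follows \cite{AP96}.

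\subsection*{Organisation of the paper}
Sections~\ref{sec:discrete}--\ref{sec:hom} introduce the discrete, continuous and homogenised problems, and Section~\ref{sec:results} states the results. The lower and upper bounds are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:examples} contains the applications.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
The proofs in \cite{GKMP23,GK24,GMP24} glue local competitors and then restore the divergence constraint with a flux that is small in a strong sense. This step uses the uniform geometry, and we avoid it in both bounds.

\smallskip\noindent\emph{The liminf inequality.}
We never modify the given competitor. A separation argument in $L^1$ of the environment shows that each affine minorant of $\fh$ comes from affine minorants of the individual costs $F_e$, whose slopes in the flux form the gradient of an asymptotically linear potential. We test the continuity equation with this potential.

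\smallskip\noindent\emph{The limsup inequality.}
A slowly modulated mixture of stationary competitors solves the continuity equation up to a residual of approximately zero mean. Connectedness and ergodicity alone allow us to make this residual small in $L^1$. What remains is absorbed by mass at rest: mass that would be created is present from the start, and mass that would be destroyed stays where it is. This never increases the action.

\section{Discrete dynamical optimal transport on random graphs}\label{sec:discrete}

\subsection{Stationary setting}
Let $(\Omega,\bP)$ be a complete probability space with an ergodic measure-preserving action $(\tau_z)_{z\in\Z^d}$. A measurable random object is \emph{stationary} if replacing $\omega$ by $\tau_z\omega$ translates it by $-z$. We write $Q=[0,1)^d$, $B_R$ for the centred ball of radius $R$, and $\se_1,\dots,\se_d$ for the standard basis.

\begin{assumption}\label{ass:graph}
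$(\cX,\cE)$ is a stationary connected graph with finite degrees. Its vertex set is a nonempty subset of $\R^d$, and $n_0:=\E\,\#(\cX\cap Q)<\infty$.
\end{assumption}

We regard $\cE$ as a symmetric set of pairs $e=(x,y)$ of distinct vertices and put $|e|=|y-x|$. The symbol $\sum_e$ is applied to symmetric quantities and counts each unoriented edge once. A \emph{vector field} is an antisymmetric function $J$ on $\cE$. We set $\dive J(x)=\sum_{y\sim x}J(x,y)$ and $\nabla u(x,y)=u(y)-u(x)$. For symmetric $w\ge0$, the shortest-path distance with edge lengths $w$ is denoted by $d_w$.

For stationary functions $u$ on $\cX$ and $g$ on $\cE$, let
\[
 \av u=\E\sum_{x\in\cX\cap Q}u(x),\qquad \av g=\frac12\,\E\sum_{x\in\cX\cap Q}\sum_{y\sim x}g(x,y).
\]
These are integrals with respect to a finite and a $\sigma$-finite measure, to which the notation $L^1$, $L^\infty$ refers.

We use the \emph{mass transport principle}: $\E\sum_z\Gamma(0,z)=\E\sum_z\Gamma(z,0)$ for stationary $\Gamma$ on $\Z^d\times\Z^d$ that is nonnegative or absolutely summable in mean. In particular, reversing the edges does not change $\av g$, and $\av{\chi\dive J}=-\av{J\nabla\chi}$ for $\chi\in L^\infty$ and $J\in L^1$. We also use the \emph{ergodic theorem}: if $u\in L^1$, then almost surely
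\begin{equation}\label{eq:ergodic}
 \eps^d\sum_{x\in\cX}\eta(\eps x)u(x)\to\av u\int\eta\qquad\text{for all }\eta\in C_c(\R^d).
\end{equation}
Theorem~\ref{thm:main} will require \eqref{eq:ergodic} only for a fixed countable family of functions $u$.

\begin{assumption}[Admissible costs]\label{ass:F}
The functions $F_e:\R_+^2\times\R\to[0,\infty]$ are stationary and jointly measurable, with $F_{(x,y)}(r,r',j)=F_{(y,x)}(r',r,-j)$. For every edge $e$:
\begin{enumerate}[(a)]
\item $F_e$ is convex and lower semicontinuous;
\item $F_e(r,r',0)=0$ for all $r,r'\ge0$;
\item $F_e(1,1,j)<\infty$ for all $j$ in some neighbourhood of $0$, which may depend on $e$.
\end{enumerate}
\end{assumption}

Both assumptions are in force throughout. We abbreviate $F_e(m,J)=F_e(m(x),m(y),J(e))$.

Since $F_e(0)=0$, the convexity inequality holds for nonnegative weights of sum at most $1$. Moreover, letting $t\to\infty$ in $F_e((1-\frac1t)z+z')\le F_e(z)+F_e(tz')/t$ gives
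\begin{equation}\label{eq:rec}
 F_e(z+z')\le F_e(z)+\sup_{t>0}F_e(tz')/t .
\end{equation}
By (b), it follows that \emph{$F_e$ is nonincreasing in $r$ and $r'$.}

\subsection{Growth conditions}
A \emph{splitting} is a stationary function $\beta:\cE\to\R_+$ with $\sum_{y\sim x}\beta(x,y)\le1$ for all $x$. For $e=(x,y)$ we write $\beta_e[r,r']=\beta(x,y)r+\beta(y,x)r'$. Thus
\[
\sum_e\beta_e[m(x),m(y)]\le\sum_x m(x),
\]
and likewise for the averages $\av\cdot$. Below, $b$, $w$ and $\ell$ are stationary symmetric functions from $\cE$ to $[0,\infty)$, and inequalities are required for all edges and all arguments.

\begin{assumption}[Superlinear regime]\label{ass:S}
For every $\delta>0$ there are a splitting $\beta$ and $b\in L^1$ such that
\[
 |e|\,|j|\le\delta\big(F_e(r,r',j)+\beta_e[r,r']\big)+b(e). \tag{S}
\]
\end{assumption}

For instance, (S) holds if $F_e=\infty$ whenever $|j|$ exceeds a capacity $c(e)$ with $\av{|e|c}<\infty$. Sublinear mobilities are discussed in Section~\ref{sec:voronoi}.

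\begin{assumption}[Linear regime]\label{ass:L}
The following three conditions, jointly called \emph{(L)}, hold.
\begin{enumerate}[\rm(L1)]
\item There is $w$ with $w(e)\ge|e|$ and $F_e(tw(e),tw(e),\pm t)\le t\,w(e)$ for all $t\ge0$.
\item There are $\ell$, a splitting $\beta$, $b\in L^1$ and a constant $C_0$ such that
\[
 \ell(e)|j|\le F_e(r,r',j)+\beta_e[r,r']+b(e),
\]
and almost surely $|x-y|\le C_0\,d_\ell(x,y)+o(R)$, uniformly for $x,y\in\cX\cap B_R$.
\item There are a stationary set $G\subseteq\cX$ (the \emph{core}), a stationary map $\pi:\Z^d\to G$ and $q>d$ such that $\E\,\Theta^q<\infty$. Here $\Theta$ is the largest of the following numbers:
\begin{itemize}
\item $|\pi(0)|$, and $d_w(\pi(0),\pi(\se_i))$ for $i=1,\dots,d$;
\item $d_w(x,\pi(0))$ for $x\in G\cap Q$;
\item the Euclidean diameters of the components of $\cX\setminus G$ that meet $Q$;
\item the lengths $|e|$ of the edges with an endpoint in $Q$.
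\end{itemize}
\end{enumerate}
\end{assumption}

No integrability of $w$, $1/\ell$ or the degree is required. By the Borel--Cantelli lemma, (L3) gives
\begin{equation}\label{eq:Theta}
 \max_{z\in\Z^d\cap B_R}\Theta(\tau_z\omega)=o(R)\qquad\text{almost surely.}
\end{equation}

\subsection{Rescaled setting}
Let $D\subset\R^d$ be a bounded convex open set. If (L) holds with $b=0$, we also allow $D=\R^d$. Let $(\cX_\eps,\cE_\eps)$ be the subgraph induced on $\{x\in\cX:\eps x\in D\}$. For $m:\cX_\eps\to\R_+$ put
\[
\iota_\eps m=\eps^d\sum_x m(x)\delta_{\eps x}.
\]

\begin{definition}[Discrete action]
A \emph{curve} is a family $m_t:\cX_\eps\to\R_+$, $t\in[0,1]$, absolutely continuous at each vertex, for which $\iota_\eps m_t$ has finite constant mass. Its action is
\[
 \cA_\eps(m)=\inf_J\int_0^1\eps^d\sum_{e\in\cE_\eps}F_e(m_t,J_t)\dd t ,
\]
where $J_t$ ranges over the vector fields on $\cE_\eps$, integrable in time on each edge, that satisfy
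\begin{equation}\label{eq:dCE}
 \eps\,\partial_t m_t+\dive J_t=0 .
\end{equation}
The \emph{minimal action} $\cMA_\eps(m^0,m^1)$ is the infimum of $\cA_\eps(m)$ over curves with $m_0=m^0$ and $m_1=m^1$.
\end{definition}

This is the scaling of \cite{GKMP23}, with masses measured in units of $\eps^d$ and fluxes in units of $\eps^{d-1}$.

\section{Dynamical optimal transport in the continuous setting}\label{sec:cont}

Let $f:\R_+\times\R^d\to[0,\infty]$ be convex and lower semicontinuous with $f(\rho,0)=0$, and let $f^\infty(z)=\lim_{t\to\infty}f(tz)/t$. Let $\mu\ge0$ and $\nu$ be a scalar and an $\R^d$-valued Radon measure on $\R\times\R^d$. Write
\[
(\mu,\nu)=(\rho,j)\Leb+(\rho^\perp,j^\perp)\sigma,
\]
where $\Leb$ is Lebesgue measure and $\sigma\ge0$ is singular, and define
\[
 \bF(\mu,\nu)=\int f(\rho,j)\dd\Leb+\int f^\infty(\rho^\perp,j^\perp)\dd\sigma .
\]

\begin{definition}[Continuous action]
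For finite measures $\mu\in\cM_+([0,1]\times\overline D)$ and $\mu^0,\mu^1\in\cM_+(\overline D)$, let $\bA(\mu,\mu^0,\mu^1)$ be the infimum of $\bF(\mu,\nu)$ over all finite $\R^d$-valued measures $\nu$ on $[0,1]\times\overline D$ such that
\begin{equation}\label{eq:CE}
 \int\partial_t\varphi\dd\mu+\int\nabla\varphi\cdot\mathrm d\nu=\int\varphi_1\dd\mu^1-\int\varphi_0\dd\mu^0\qquad\text{for all }\varphi\in C_c^1([0,1]\times\R^d).
\end{equation}
We set $\bMA(\mu^0,\mu^1)=\inf_\mu\bA(\mu,\mu^0,\mu^1)$.
\end{definition}

Define
\[
H(a,v)=\sup_{\rho,j}\{v\cdot j-a\rho-f(\rho,j)\}\ \ge 0.
\]
This function is nonincreasing in $a$ and infinite for $a<0$. By Fenchel duality there is therefore a countable set $S\subset\{a>0,\ H<\infty\}$ with
\begin{equation}\label{eq:dual}
 f(\rho,j)=\sup_{(a,v)\in S}\{v\cdot j-a\rho-H(a,v)\},\qquad f^\infty(\rho,j)=\sup_{(a,v)\in S}\{v\cdot j-a\rho\}.
\end{equation}

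\begin{lemma}\label{lem:meas}
\begin{enumerate}[(i)]
\item If a nonnegative measure $\kappa$ on $[0,1]\times\R^d$ satisfies $\kappa\ge v\cdot\nu-a\mu-H(a,v)\Leb$ for all $(a,v)\in S$, then the total mass of $\kappa$ is at least $\bF(\mu,\nu)$, for $\mu,\nu$ carried by $[0,1]\times\R^d$.
\item If $(\rho_i,j_i)$ are the averages of $(\mu,\nu)$ over disjoint cubes $Q_i$, then $\sum_i\Leb(Q_i)f(\rho_i,j_i)\le\bF(\mu,\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), compare the absolutely continuous parts and the singular parts separately, and use \eqref{eq:dual}. For (ii), integrate the inequalities contained in \eqref{eq:dual} over $Q_i$, take the supremum over $S$, and sum over $i$.
\end{proof}

\section{The homogenised transport problem}\label{sec:hom}

\subsection{The cell formula}
A pair $(m,J)$ is \emph{admissible} if $m\ge0$ is a stationary function in $L^1$ and $J$ is a stationary vector field with $\av{|e||J|}<\infty$. The \emph{effective flux} of $J$ is
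\[
\Eff(J)=\av{J(x,y)(y-x)}.
\]

\begin{definition}[Homogenised energy density]
Let $\Rep(\rho,j)$ be the set of admissible pairs with $\av m=\rho$, $\dive J=0$ and $\Eff(J)=j$. Put
\[
 f_0(\rho,j)=\inf\{\av{F(m,J)}:(m,J)\in\Rep(\rho,j)\},
\]
and let $\fh$ be the lower semicontinuous envelope of $f_0$.
\end{definition}

The function $\fh$ is deterministic and convex, and $\fh(\rho,0)=0$. From now on $\bF$, $H$ and $S$ refer to $f=\fh$, and we write $\Ah$ and $\bMA_{\rm hom}$ for the corresponding actions. Passing to the envelope does not change the conjugate, so
\begin{equation}\label{eq:H}
 -H(a,v)=\inf\big\{\av{F(m,J)}+a\av m-v\cdot\Eff(J)\ :\ (m,J)\text{ admissible},\ \dive J=0\big\}.
\end{equation}

\subsection{Embedding of solutions to the discrete continuity equation}
Under (L), bounded action need not bound the Euclidean length of the flux. We therefore embed the graph by slightly deformed coordinates $Y_\eps:\cX\to\R^d$.

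Under (S), let $Y_\eps(x)=\eps x$. Under (L), let $\varpi(R)=o(R)$ bound both the error term in (L2) and the lengths of the edges with an endpoint in $B_R$. Choose $R_\eps$ with $\eps R_\eps\to\infty$ and $\eps\varpi(R_\eps)\to0$. For $x\in\cX\cap B_{R_\eps}$, define the $k$-th coordinate of $Y_\eps(x)$ to be
\[
 \eps\min_{y\in\cX\cap B_{R_\eps}}\big(y_k+C_0\,d_\ell(x,y)\big),
\]
and put $Y_\eps(x)=\eps x$ elsewhere. By (L2),
\begin{equation}\label{eq:Y}
 \sup_x|Y_\eps(x)-\eps x|\to0,\qquad |\nabla Y_\eps(e)|\le C\eps\,\ell(e)\quad\text{for edges in }B_{R_\eps}.
\end{equation}
Under (L), sums involving $\nabla Y_\eps$ are restricted to edges in $B_{R_\eps}$. For small $\eps$, the omitted edges do not meet the rescaled support of any fixed test function.

\begin{lemma}[Embedding]\label{lem:embed}
Assume \emph{(S)} or \emph{(L)}. Almost surely the following holds. Let $(m^\eps,J^\eps)$ solve \eqref{eq:dCE} with uniformly bounded masses and actions. Then
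\begin{align}
 \limsup_{\eps\to0}\int_0^1\eps^{d-1}\sum_e|\nabla Y_\eps|\,|J^\eps_t|\dd t&<\infty,\label{eq:Y2}\\
 \lim_{\eps\to0}\int_0^1\eps^{d-1}\sum_e\min(|\nabla Y_\eps|,1)\,|\nabla Y_\eps|\,|J^\eps_t|\dd t&=0.\label{eq:Y3}
\end{align}
Define measures $\nu^\eps$ by
\[
 \int\Psi\cdot\mathrm d\nu^\eps=\int_0^1\eps^{d-1}\sum_{e=(x,y)}J^\eps_t(e)\int_0^1\Psi\big(t,Y_\eps(x)+s\nabla Y_\eps(e)\big)\cdot\nabla Y_\eps(e)\dd s\dd t .
\]
If $(\mathrm dt\otimes\iota_\eps m^\eps_t,\iota_\eps m^\eps_0,\iota_\eps m^\eps_1)$ converges vaguely to $(\mu,\mu^0,\mu^1)$, then a subsequence of $\nu^\eps$ converges vaguely to a finite measure $\nu$ on $[0,1]\times\overline D$ satisfying \eqref{eq:CE}.
\end{lemma}

\begin{proof}
Under (L), \eqref{eq:Y2} follows from \eqref{eq:Y} and (L2), since $\eps^d\sum_{\cE_\eps}b$ is bounded. Then \eqref{eq:Y3} holds because $\max|\nabla Y_\eps|\to0$.

Under (S), \eqref{eq:Y2} follows by taking $\delta=1$. For any $\delta$, the integral in \eqref{eq:Y3} is at most $C\delta+\eps^d\sum_{\cE_\eps}\min(\eps|e|,1)b(e)$. The last sum tends to $0$ by \eqref{eq:ergodic}, since $\av{\min(|e|/n,1)b}\to0$ as $n\to\infty$.

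By \eqref{eq:Y2} the measures $\nu^\eps$ are bounded. As $D$ is convex, their limit points are carried by $[0,1]\times\overline D$. Summation by parts and \eqref{eq:dCE} give
\[
 \int\nabla\varphi\cdot\mathrm d\nu^\eps=\int_0^1\eps^d\sum_x\varphi(t,Y_\eps(x))\,\partial_tm^\eps_t(x)\dd t.
\]
Integrating by parts in time and letting $\eps\to0$ yields \eqref{eq:CE}.
\end{proof}

For a function $\lambda$ on the vertices, write $\lambda^e=\min(\lambda(x),\lambda(y))$. If $x^*$ is an endpoint of $e$ at which $\lambda$ is largest, then for every function $\chi$,
\begin{equation}\label{eq:leibniz}
 \lambda^e\,\nabla\chi(e)=\nabla(\lambda\chi)(e)-\chi(x^*)\nabla\lambda(e).
\end{equation}

\begin{lemma}[Non-degeneracy]\label{lem:growth}
Under \emph{(S)} or \emph{(L)} there are $c,C>0$ with $\fh(\rho,j)\ge c|j|-C(1+\rho)$.
\end{lemma}

\begin{proof}
Under (S) this follows from $|\Eff(J)|\le\av{|e||J|}$. Under (L), let $(m,J)\in\Rep(\rho,j)$ have finite cost. Take $0\le\eta\in C_c^1(\R^d)$ with integral $1$, and set $\lambda(x)=\eta(\eps x)$ and $\chi(x)=Y_\eps(x)-\eps x$. By \eqref{eq:leibniz} and $\dive J=0$,
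\[
 \eps^{d-1}\sum_e\lambda^eJ\,\nabla Y_\eps=\eps^d\sum_e\lambda^eJ(e)(y-x)-\eps^{d-1}\sum_eJ(e)\chi(x^*)\nabla\lambda(e).
\]
The right-hand side tends to $j$, because $\chi\to0$ uniformly and $\av{|e||J|}<\infty$. By \eqref{eq:Y} and (L2) we obtain $|j|\le C\av{\ell|J|}\le C(\av{F(m,J)}+\rho+\av b)$.
\end{proof}

\section{Main results}\label{sec:results}

\subsection{Main convergence result}
For curves $m^\eps$, we write $m^\eps\to(\mu,\mu^0,\mu^1)$ if
\[
\mathrm dt\otimes\iota_\eps m^\eps_t\to\mu,\qquad \iota_\eps m_0^\eps\to\mu^0,\qquad \iota_\eps m_1^\eps\to\mu^1
\]
weakly, that is, against bounded continuous functions.

\begin{theorem}[$\Gamma$-convergence]\label{thm:main}
Let Assumptions~\ref{ass:graph} and~\ref{ass:F} hold. Almost surely, the following statements hold for all $(\mu,\mu^0,\mu^1)$.
\begin{enumerate}[(i)]
\item \emph{(liminf inequality)} Assume \emph{(S)} or \emph{(L)}. If $m^\eps\to(\mu,\mu^0,\mu^1)$, then
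\[
 \liminf_{\eps\to0}\cA_\eps(m^\eps)\ge\Ah(\mu,\mu^0,\mu^1).
\]
Vague convergence with bounded masses suffices here.
\item \emph{(limsup inequality)} If $\Ah(\mu,\mu^0,\mu^1)<\infty$, there are curves $m^\eps\to(\mu,\mu^0,\mu^1)$ with
\[
 \limsup_{\eps\to0}\cA_\eps(m^\eps)\le\Ah(\mu,\mu^0,\mu^1).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Boundary value problems]\label{cor:bvp}
Under \emph{(S)} or \emph{(L)}, the minimal actions $\cMA_\eps$ almost surely $\Gamma$-converge to $\bMA_{\rm hom}$ with respect to weak convergence of $(\iota_\eps m^0,\iota_\eps m^1)$.
\end{corollary}

\begin{proof}
Almost optimal curves between convergent data have bounded masses, so a subsequence converges vaguely and (i) applies. The upper bound follows from (ii) by a diagonal argument.
\end{proof}

If the costs do not depend on the masses, Jensen's inequality in time shows that $\cMA_\eps(m^0,m^1)$ is the value of the static minimum-cost flow problem with constraint $\dive J=\eps(m^0-m^1)$.

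\subsection{Poisson--Delaunay graphs and percolation clusters}
Let $\cX$ be a Poisson process of unit intensity in $\R^d$, and let $K_x$ be the closed Voronoi cell of $x\in\cX$. The \emph{Poisson--Delaunay graph} joins $x$ and $y$ if their cells share a facet.

\begin{theorem}\label{thm:examples}
Let $d\ge2$. Condition \emph{(L)} holds in each of the following cases, so that Theorem~\ref{thm:main} and Corollary~\ref{cor:bvp} apply.
\begin{enumerate}[(i)]
\item The graph is the Poisson--Delaunay graph. The cost $F_{(x,y)}$ is a measurable function of $(y-x,K_x-x,K_y-x)$ and satisfies $F_e(0,0,\pm1)>0$. Each edge admits some finite $w(e)$ as in \emph{(L1)}.
\item The graph is the infinite cluster of supercritical Bernoulli bond percolation on $\Z^d$. Condition \emph{(L1)} holds with $w$ bounded, and the first inequality in \emph{(L2)} holds with $\ell$ bounded away from $0$.
\end{enumerate}
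One can take $G=\cX$ in case (ii), and also in case (i) if $w(e)\le C|e|$.
\end{theorem}

In (i), condition (L) is verified for a lattice $M\Z^d$ in place of $\Z^d$. This does not affect $\fh$; see Remark~\ref{rem:lattice}.

\subsection{Scaling limits of Wasserstein transport problems}
Let $p>1$, and consider the costs
\begin{equation}\label{eq:Wp}
 F_e(r,r',j)=\frac{|j|^p}{\theta_e(r,r')^{p-1}},
\end{equation}
where $\theta_e\ge0$ is continuous, concave, $1$-homogeneous, and positive on $(0,\infty)^2$. We use the convention $0/0=0$. By homogeneity, one may take $b=0$ in (L2).

\begin{corollary}\label{cor:Wp}
Assume \eqref{eq:Wp} and \emph{(L)}. There is a deterministic norm $\|\cdot\|$ on $\R^d$ such that $\fh(\rho,j)=\|j\|^p/\rho^{p-1}$. On probability measures, $\bMA_{\rm hom}$ is the $p$-th power of the Wasserstein distance $\bW_{p,\|\cdot\|}$.

Suppose moreover that $G=\cX$, and let $\cW_\eps=\cMA_\eps^{1/p}$ with $D=\R^d$. Then almost surely, for every $R$,
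\[
 \sup\big|\cW_\eps(m^0,m^1)-\bW_{p,\|\cdot\|}(\iota_\eps m^0,\iota_\eps m^1)\big|\to0,
\]
where the supremum runs over all $m^0,m^1$ for which $\iota_\eps m^0,\iota_\eps m^1$ are probability measures on $\overline B_R$.
\end{corollary}

In particular, these spaces of discrete measures converge in the Gromov--Hausdorff sense. This applies to percolation clusters, and to the Poisson--Delaunay graph with the cost $|e|^2j^2/\theta(r,r')$ of \cite{GK24} for any fixed mean $\theta$.

\subsection{Poisson--Voronoi finite volumes}
Let $s_e$ be the area of the facet $K_x\cap K_y$, and $|K_x|$ the volume of $K_x$. Let $\fm:\R_+^2\to\R_+$ be symmetric, concave and continuous, and assume that it is positive and $C^1$ on $(0,\infty)^2$. Write $\fm(\rho)=\fm(\rho,\rho)$. The finite-volume discretisation of the density $|j|^2/\fm(\rho)$ is
\begin{equation}\label{eq:FV}
 F_e(r,r',j)=\frac{|e|}{s_e}\,\frac{j^2}{\fm(r/|K_x|,\,r'/|K_y|)} .
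\end{equation}

\begin{theorem}\label{thm:voronoi}
On the Poisson--Delaunay graph in dimension $d\ge2$, the costs \eqref{eq:FV} satisfy \emph{(S)} or \emph{(L)}. For $\rho>0$,
\[
 \fh(\rho,j)=\frac{|j|^2}{\fm_{\rm hom}(\rho)},\qquad \fm(\rho)\le\fm_{\rm hom}(\rho)\le d\,\fm(\rho),
\]
and $\fm_{\rm hom}(\rho)>\fm(\rho)$ whenever $\fm'(\rho)>0$. In particular, if $\fm$ is the logarithmic mean, then $\cMA_\eps$ $\Gamma$-converges to $c^2\,\bW_2^2$ for a constant $c\in[d^{-1/2},1)$.
\end{theorem}

\section{Proof of the lower bound}\label{sec:lower}

\subsection{Dual correctors}
The following proposition turns an affine minorant of $\fh$ into an inequality on each edge.

\begin{proposition}[Dual correctors]\label{prop:corr}
Assume \emph{(S)} or \emph{(L)}. Let $a>0$ and $v\in\R^d$ satisfy $H(a,v)<\infty$, and let $\delta>0$. There are a splitting $\beta$, a stationary symmetric function $c\ge0$ with $\av c\le H(a,v)+\delta$, and a random function $\psi:\cX\to\R$ such that almost surely
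\begin{gather}
 F_e(r,r',j)\ge j\,\nabla\psi(e)-a\beta_e[r,r']-c(e)\qquad\text{for all }e,r,r',j,\label{eq:cert}\\
 \sup_{x\in\cX\cap B_R}|\psi(x)-v\cdot x|=o(R).\label{eq:sub}
\end{gather}
\end{proposition}

We use three standard results.
\begin{itemize}
\item If a convex function $\Phi$ on a Banach space is finite and lower semicontinuous at $0$, it has a continuous affine minorant whose value at $0$ is $\Phi(0)-\delta$. This follows by separating a point from the closed epigraph.
\item A bounded sequence in $L^1$ has a subsequence all of whose further subsequences converge almost everywhere in the Ces\`aro sense \cite{Kom67}. A change of density extends this to $\sigma$-finite measures.
\item If a random function $u$ on $\Z^d$ has stationary increments in $L^q(\bP)$ with $q>d$, and $\E[u(\se_i)-u(0)]=v_i$, then $\max_{|z|\le R}|u(z)-u(0)-v\cdot z|=o(R)$ almost surely \cite{BD91}.
\end{itemize}

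\begin{proof}[Proof of Proposition \ref{prop:corr}]
Write $H=H(a,v)$ and $\mathsf L(m,J)=a\av m-v\cdot\Eff(J)$. Let $U$ be the space of stationary integrable functions on oriented edges. For $u\in U$ set
\[
 F_e(m+u,J)=F_e\big(m(x)+u(x,y),\,m(y)+u(y,x),\,J(e)\big),
\]
with the value $+\infty$ if a mass is negative. Put $\bar u(x)=\sum_{y\sim x}|u(x,y)|$. Then $\av{\bar u}=2\av{|u|}$, and $F_e(m+\bar u,J)\le F_e(m+u,J)$ by monotonicity. All infima below run over admissible pairs.

\smallskip\noindent\emph{Step 1. Separation under (S).}
For $u\in U$ and a vertex function $g\in L^1$, define
\[
 \Phi(u,g)=\inf\{\av{F(m+u,J)}+\mathsf L(m,J):\dive J=g\}.
\]
This function is convex, and $\Phi(0)=-H$ by \eqref{eq:H}. We claim that it is lower semicontinuous at $0$.

Otherwise, after replacing $m_n$ by $m_n+\bar u_n$, we find $\gamma>0$ and admissible pairs with
\begin{equation}\label{eq:contra}
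 \av{F(m_n,J_n)}+\mathsf L(m_n,J_n)\le-H-\gamma,\qquad\av{|\dive J_n|}\to0 .
\end{equation}
Let $b_\eta$ be the function in (S) for the parameter $\eta$. Then
\begin{equation}\label{eq:ui}
 \av{(|e||J_n|-b_\eta)_+}\le\eta\big(\av{F(m_n,J_n)}+\av{m_n}\big).
\end{equation}
Choosing $\eta|v|\le\frac12\min(1,a)$, we see that $\av{F(m_n,J_n)}$, $\av{m_n}$ and $\av{|e||J_n|}$ are bounded.

By convexity, \eqref{eq:contra} is preserved under Ces\`aro means. We may therefore assume that $m_n\to m$, $J_n\to J$ and $\dive J_n\to0$ almost everywhere. Degrees are finite, so $\dive J=0$. Since $\eta$ is arbitrary in \eqref{eq:ui}, dominated convergence gives $\av{|e||J_n-J|}\to0$. Fatou's lemma now yields $\av{F(m,J)}+\mathsf L(m,J)\le-H-\gamma$, contradicting \eqref{eq:H}.

Hence there are $\alpha,\chi\in L^\infty$ with $\Phi(u,g)\ge-H-\delta-2\av{\alpha u}-\av{\chi g}$. Put $\psi(x)=v\cdot x+\chi(x)$, $\xi=\nabla\psi$ and $w(e)=|e|$. Then \eqref{eq:sub} holds. Taking $g=\dive J$, we obtain
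\begin{equation}\label{eq:sep}
 \av{F(m+u,J)}+a\av m+2\av{\alpha u}-\av{\xi J}\ge-H-\delta
\end{equation}
for all $u\in U$ and all admissible pairs with $\av{(1+w)|J|}<\infty$.

\smallskip\noindent\emph{Step 2. Separation under (L).}
For $u\in U$ and stationary vector fields $K$ with $\av{w|K|}<\infty$, define
\[
 \Phi(u,K)=\inf\{\av{F(m+u,J+K)}+\mathsf L(m,J):\dive J=0\}.
\]
Let $m'(x)=m(x)+\bar u(x)+\sum_{y\sim x}(w|K|)(x,y)$. By \eqref{eq:rec} and (L1),
\[
F_e(m',J)\le F_e(m+u,J+K)+w(e)|K(e)|.
\]
It follows that $\Phi(0)\le\Phi(u,K)+C(\av{|u|}+\av{w|K|})$, so $\Phi$ is lower semicontinuous at $0$. Thus there are $\alpha\in L^\infty$ and a stationary vector field $\xi$ with $|\xi|\le Cw$ such that
\[
 \av{F(m+u,J+K)}+\mathsf L(m,J)+2\av{\alpha u}-\av{\xi K}\ge-H-\delta\qquad\text{whenever }\dive J=0.
\]
Taking $J=0$ gives \eqref{eq:sep} again. Taking $m=0$, $u=0$ and $K=-J$, and multiplying $J$ by arbitrary real numbers, gives
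\begin{equation}\label{eq:orth}
 \av{\xi J}=v\cdot\Eff(J)\qquad\text{if }\dive J=0\text{ and }\av{w|J|}<\infty .
\end{equation}

\smallskip\noindent\emph{Step 3. The inequality on each edge.}
In \eqref{eq:sep}, take $J=0$ and $u(x,y)=-m(x)$, where $m$ is bounded and supported on vertices of bounded degree. This gives $\av{m\,(a-\sum_y\alpha(\cdot,y))}\ge-H-\delta$. Since $m$ can be scaled, $\sum_y\alpha(x,y)\le a$.

Next, define
\[
 c(e)=\sup_{r,r',j}\big\{j\,\xi(e)-\alpha(x,y)r-\alpha(y,x)r'-F_e(r,r',j)\big\}\ \ge0 .
\]
Take $m=0$ in \eqref{eq:sep}. The triple $(u(x,y),u(y,x),J(e))$ can be chosen freely on each unoriented edge. We interchange supremum and integral \cite[Theorem 14.60]{RW98} on an increasing sequence of sets of finite measure on which $w$ is bounded. This yields $\av c\le H+\delta$.

In particular $c<\infty$, and taking $j=0$ shows that $\alpha\ge0$. So $\beta=\alpha/a$ is a splitting, and \eqref{eq:cert} holds with $\xi$ in place of $\nabla\psi$. This finishes the proof under (S).

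\smallskip\noindent\emph{Step 4. The potential under (L).}
Fix $n$, and consider the oriented simple cycles with at most $n$ vertices, all of degree at most $n$, whose $w$-length is at most $n$. Let $J$ be the sum of the unit flows along those cycles on which $\xi$ has positive circulation. This field is stationary and divergence-free, and $\av{w|J|}<\infty$.

Root each cycle at its lexicographically least vertex. By mass transport, $\Eff(J)=0$, and $\av{\xi J}$ is the expected sum of the positive circulations over the cycles rooted in $Q$. By \eqref{eq:orth}, there are no such cycles. As $n$ is arbitrary, $\xi=\nabla\psi_0$ for a function $\psi_0$, which we normalise by $\psi_0(\pi(0))=0$.

For $z\in\Z^d$, choose in a stationary way a path from $\pi(z)$ to $\pi(z+\se_i)$ whose $w$-length exceeds the distance by at most $1$. For example, take the lexicographically least such path among those with fewest edges. Let $J^i$ be the sum over $z$ of the corresponding unit flows.

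By mass transport and (L3), $\av{w|J^i|}<\infty$. Each vertex equals $\pi(z)$ for only finitely many $z$, so the divergences telescope and $\dive J^i=0$. Furthermore,
\begin{equation}\label{eq:Ji}
 \Eff(J^i)=\E[\pi(\se_i)-\pi(0)]=\se_i,\qquad\av{\xi J^i}=\E\,\psi_0(\pi(\se_i)).
\end{equation}
By \eqref{eq:orth}, the last expectation equals $v_i$. The function $z\mapsto\psi_0(\pi(z))$ has stationary increments in $L^q$, so it equals $v\cdot z+o(R)$ uniformly for $|z|\le R$. Together with \eqref{eq:Theta} and $|\xi|\le Cw$, this shows that $\psi_0(x)=v\cdot x+o(R)$ uniformly on $G\cap B_R$.

Set $\psi=\psi_0$ on $G$. On each component $A$ of $\cX\setminus G$, let $\psi$ be $\psi_0$ truncated to the interval $[\min_{\partial A}\psi_0,\max_{\partial A}\psi_0]$, where $\partial A\subset G$ is the set of neighbours of $A$. If $A$ meets $B_R$, then $A\cup\partial A$ has diameter $o(R)$ by \eqref{eq:Theta}. This proves \eqref{eq:sub}.

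The truncation is monotone and $1$-Lipschitz, and it fixes the values on $\partial A$. Hence $\nabla\psi(e)=t_e\,\xi(e)$ with $t_e\in[0,1]$ on every edge. Inequality \eqref{eq:cert} holds with the slope $\xi(e)$, and also with the slope $0$ since $F_e\ge0$. It therefore holds with the slope $t_e\xi(e)$.
\end{proof}

\subsection{The liminf inequality}

\begin{proof}[Proof of Theorem \ref{thm:main} (lower bound)]
Fix correctors for all $(a,v)\in S$ and all $\delta=1/n$. We may assume that the $\liminf$ is a finite limit. Choose asymptotically optimal fluxes $J^\eps$. Along a subsequence, $\nu^\eps\to\nu$ as in Lemma~\ref{lem:embed}, and the energy measures
\[
 \mathrm dt\otimes\eps^d\sum_eF_e(m^\eps_t,J^\eps_t)\,\tfrac12(\delta_{\eps x}+\delta_{\eps y})
\]
converge vaguely to a measure $\kappa$ of mass at most $\liminf\cA_\eps(m^\eps)$. By Lemma~\ref{lem:meas}(i), it suffices to prove that
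\begin{equation}\label{eq:goal}
 \int\eta\dd\kappa\ge\int\eta\,v\cdot\mathrm d\nu-a\int\eta\dd\mu-\av c\int\eta\dd\Leb
\end{equation}
for each of these correctors and all $0\le\eta\in C^1_c([0,1]\times\R^d)$.

Put $\lambda_t(x)=\eta(t,Y_\eps(x))$. Multiply \eqref{eq:cert} by $\eps^d\lambda_t^e$, sum over the edges, and integrate in time. Using $\lambda^e\le\lambda(x)$, $\lambda^e\le\lambda(y)$ and \eqref{eq:ergodic}, we find
\[
 \int\eta\dd\kappa\ge\limsup_{\eps\to0}\int_0^1\eps^d\sum_e\lambda_t^eJ_t^\eps\,\nabla\psi\dd t-a\int\eta\dd\mu-\av c\int\eta\dd\Leb .
\]

Write $\eps\psi=v\cdot Y_\eps+\chi_\eps$. By \eqref{eq:sub} and \eqref{eq:Y}, $\chi_\eps\to0$ uniformly on the endpoints of the edges of $\cE_\eps$ that meet the support of $\lambda$. On the segment from $Y_\eps(x)$ to $Y_\eps(y)$, the function $\eta$ differs from $\lambda^e$ by at most $C\min(|\nabla Y_\eps|,1)$. Hence \eqref{eq:Y3} gives
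\[
 \int_0^1\eps^{d-1}\sum_e\lambda^e_tJ^\eps_t\,v\cdot\nabla Y_\eps\dd t\to\int\eta\,v\cdot\mathrm d\nu .
\]
By \eqref{eq:leibniz} and \eqref{eq:dCE}, the contribution of $\chi_\eps$ equals
\[
 \Big[\eps^d\sum_x\lambda_t\chi_\eps m^\eps_t\Big]_{t=0}^{t=1}-\int_0^1\eps^d\sum_x\chi_\eps\,m^\eps_t\,\partial_t\lambda_t\dd t-\int_0^1\eps^{d-1}\sum_eJ^\eps_t\,\chi_\eps(x^*)\nabla\lambda_t\dd t .
\]
The first two terms tend to $0$ because the masses are bounded. The third tends to $0$ by \eqref{eq:Y2}, since $|\nabla\lambda_t|\le C|\nabla Y_\eps|$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

This section uses only Assumptions~\ref{ass:graph} and~\ref{ass:F}. We measure the distance between two triples $(\mu,\mu^0,\mu^1)$ by the sum of the three bounded-Lipschitz distances, which metrises weak convergence.

\subsection{Approximation by mixtures of representatives}
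Consider all divergence-free admissible pairs of finite cost. Fix a countable subfamily $\cR$ whose triples $(\av m,\Eff(J),\av{F(m,J)})$ are dense in the set of all such triples.

\begin{lemma}\label{lem:mix}
Let $(\mu,\nu)$ satisfy \eqref{eq:CE} and $\bF(\mu,\nu)<\infty$, and let $\delta>0$. There are finitely many pairs $(m_i,J_i)\in\cR$ and functions $0\le\lambda_i\in C_c^\infty([0,1]\times D)$ with $\sum_i\lambda_i\le1$ such that the following holds. With $(\rho,j)=\sum_i\lambda_i\,(\av{m_i},\Eff(J_i))$,
\[
 \sum_i\av{F(m_i,J_i)}\int\lambda_i\le\bF(\mu,\nu)+\delta,\qquad\|\partial_t\rho+\nabla\cdot j\|_{L^1}\le\delta,
\]
and $(\rho,\rho_0,\rho_1)$ is within distance $\delta$ of $(\mu,\mu^0,\mu^1)$.
\end{lemma}

\begin{proof}
\emph{Step 1. Dilation.} If $D$ is bounded, let $T$ be the spatial dilation by a factor $s<1$ about a point of $D$. The pair $(s^dT_\#\mu,s^{d+1}T_\#\nu)$ solves \eqref{eq:CE} with the boundary data $s^dT_\#\mu^0$ and $s^dT_\#\mu^1$. Its energy is $s^d\,\bF(\mu,s\nu)\le\bF(\mu,\nu)$. Taking $s$ close to $1$, we may assume that all measures have compact support in $D$.

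\smallskip\noindent\emph{Step 2. Smoothing.} Extend $\mu$ by $\mathrm dt\otimes\mu^0$ for $t<0$ and by $\mathrm dt\otimes\mu^1$ for $t>1$, and extend $\nu$ by zero. The energy is unchanged, and the continuity equation holds on $\R\times\R^d$.

Let $k=k_1(t)k_2(x)$ be a smooth mollifier with $k_1$ supported in $[-\gamma,\gamma]$, and put $(\rho^*,j^*)=k*(\mu,\nu)$. Let $\zeta\in C_c^\infty(\R^d;[0,1])$ be a cut-off, equal to $1$ on $D$ if $D$ is bounded. With $\sigma(t)=(1+2\gamma)t-\gamma$, set
\[
 (\rho,j)(t,x)=\zeta(x)\,(\rho^*,j^*)(\sigma(t),x),\qquad t\in[0,1].
\]
Then $\rho_0=\zeta\,(k_2*\mu^0)$ and $\rho_1=\zeta\,(k_2*\mu^1)$. Moreover, $\partial_t\rho+\nabla\cdot j=-2\gamma\zeta\,\nabla\cdot j^*+\nabla\zeta\cdot j^*$, so
\[
 \|\partial_t\rho+\nabla\cdot j\|_{L^1}\le\big(2\gamma\|\nabla k_2\|_{L^1}+\|\nabla\zeta\|_\infty\big)\,|\nu|([0,1]\times\overline D).
\]
We first choose $k_2$ concentrated near $0$, and then $\gamma$ and $\zeta$. In this way both this norm and the distance to $(\mu,\mu^0,\mu^1)$ become smaller than $\delta/2$.

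\smallskip\noindent\emph{Step 3. Discretisation.} Partition $\R\times\R^d$ into cubes $Q_i$ of side $h$, and let $(\rho_i,j_i)$ be the averages of $(\mu,\nu)$ over them. Define
\[
\lambda_i(t,x)=\zeta(x)\,(k*\mathbf 1_{Q_i})(\sigma(t),x).
\]
Keep only the finitely many indices for which $\lambda_i\not\equiv0$ and $(\rho_i,j_i)\ne0$. For small $h$, these $\lambda_i$ are supported in $[0,1]\times D$. We have $\sum_i\lambda_i\le1$, and $\sum_i\lambda_i(\rho_i,j_i)\to(\rho,j)$ in $C^1$ as $h\to0$. Since $\int\lambda_i\le\Leb(Q_i)$, Lemma~\ref{lem:meas}(ii) gives
\[
\sum_i\fh(\rho_i,j_i)\int\lambda_i\le\bF(\mu,\nu).
\]
Fix a small $h$. By the definition of $\fh$, each $(\rho_i,j_i,\fh(\rho_i,j_i))$ is a limit of triples coming from $\cR$. Sufficiently close approximations satisfy the claim.
\end{proof}

\subsection{The residual in the continuity equation}
Let $\cE^n$ be the set of edges such that $|e|\le n$, both endpoints have degree at most $n$, and $F_e(1,1,\pm1/n)\le n$. By Assumption~\ref{ass:F}(c), these sets increase to $\cE$. A bounded stationary vector field is \emph{tame} if it is supported on some $\cE^n$.

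\begin{lemma}[Approximate solutions to the divergence equation]\label{lem:tame}
The divergences of tame fields are dense in $\{g\in L^1:\av g=0\}$.
\end{lemma}

\begin{proof}
They form a linear subspace of this space. Suppose that $\chi\in L^\infty$ annihilates it. Testing with the divergence of $\mathbf 1_{\cE^n}\nabla\chi$ gives $\nabla\chi=0$ on $\cE^n$ for every $n$. By connectedness $\chi$ is constant on $\cX$, and by ergodicity the constant is deterministic. So $\chi$ annihilates every function of mean zero, and the Hahn--Banach theorem applies.
\end{proof}

For a pair $(m,J)$ on $(\cX_\eps,\cE_\eps)$, let
\[
\mathsf R(m,J)=\partial_tm+\eps^{-1}\dive J,\qquad \|\mathsf R\|_\eps=\int_0^1\eps^d\sum_x|\mathsf R_t(x)|\dd t.
\]

\begin{lemma}[Absorption of the residual]\label{lem:absorb}
Let $m\ge0$ and $J$ be smooth or Lipschitz in time and finitely supported in space. There is a curve $m'\ge m$ such that $(m',J)$ solves \eqref{eq:dCE} and $\iota_\eps(m'_t-m_t)$ has mass at most $\|\mathsf R(m,J)\|_\eps$ for every $t$. Moreover, $F_e(m'_t,J_t)\le F_e(m_t,J_t)$.
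\end{lemma}

\begin{proof}
With $\mathsf R=\mathsf R(m,J)$, take $m'_t=m_t+\int_0^t(\mathsf R_s)_-\dd s+\int_t^1(\mathsf R_s)_+\dd s$. Then $\partial_tm'=\partial_tm-\mathsf R$. The last assertion is the monotonicity of $F_e$.
\end{proof}

\subsection{The limsup inequality}

\begin{proof}[Proof of Theorem \ref{thm:main} (upper bound)]
Fix $\nu$ satisfying \eqref{eq:CE} with $\bF(\mu,\nu)<\infty$, fix $\delta>0$, and apply Lemma~\ref{lem:mix}. By a diagonal argument, it suffices to construct curves that lie asymptotically within distance $C\delta$ of $(\mu,\mu^0,\mu^1)$ and have asymptotic action at most $\bF(\mu,\nu)+\delta$. Here $C$ is an absolute constant. Functions on $[0,1]\times D$ are evaluated on the graph at $(t,\eps x)$.

\smallskip\noindent\emph{Step 1. The mixture.} Put
\[
 \hat m_t(x)=\sum_i\lambda_i(t,\eps x)\,m_i(x),\qquad\hat J_t(e)=\sum_i\lambda_i^e\,J_i(e).
\]
The field $\hat J$ is supported on $\cE_\eps$. Monotonicity and convexity give $F_e(\hat m,\hat J)\le\sum_i\lambda_i^eF_e(m_i,J_i)$. By \eqref{eq:ergodic}, $\iota_\eps\hat m_t$ converges weakly to $\rho_t$ for every $t$, and
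\begin{equation}\label{eq:energy}
 \limsup_{\eps\to0}\int_0^1\eps^d\sum_eF_e(\hat m_t,\hat J_t)\dd t\le\bF(\mu,\nu)+\delta .
\end{equation}

\smallskip\noindent\emph{Step 2. Expansion of the residual.} Since $\dive J_i=0$,
\[
 \dive\hat J_t(x)=-\sum_i\sum_{y\sim x}\big(\lambda_i(t,\eps y)-\lambda_i(t,\eps x)\big)_-\,J_i(x,y).
\]
For $v\in\R^d$ define the stationary function
\[
g_i^v(x)=-\sum_{y\sim x}\big(v\cdot(y-x)\big)_-\,J_i(x,y).
\]
Reversing the edges and averaging shows that $\av{g_i^v}=v\cdot\Eff(J_i)$. By Taylor's formula,
\[
 \mathsf R(\hat m,\hat J)=\sum_i\Big(m_i\,\partial_t\lambda_i+g_i^{\nabla\lambda_i}\Big)+\mathsf E .
\]
The error $\mathsf E$ vanishes outside the supports of the $\lambda_i$, and it is bounded by a constant times $\sum_i\sum_{y\sim x}\min(\eps|e|,1)\,|e|\,|J_i|$. As in Lemma~\ref{lem:embed}, $\|\mathsf E\|_\eps\to0$.

We have $g_i^0=0$ and $|g_i^v-g_i^{v'}|\le|v-v'|\sum_y|e||J_i|$. Take a smooth partition of unity $(\theta_l)$ on $\R^d$ subordinate to small balls with rational centres $v_l$, where $v_0=0$ and $\theta_0=1$ near $0$. Replace $g_i^{\nabla\lambda_i}$ by $\sum_{l\ne0}\theta_l(\nabla\lambda_i)\,g_i^{v_l}$.

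We obtain finitely many $\eta_k\in C_c^\infty([0,1]\times D)$ and stationary $g_k\in L^1$ such that
\begin{equation}\label{eq:expand}
 \limsup_{\eps\to0}\Big\|\mathsf R(\hat m,\hat J)-\sum_k\eta_kg_k\Big\|_\eps\le\delta,\qquad\Big\|\sum_k\eta_k\av{g_k}\Big\|_{L^1}\le\|\partial_t\rho+\nabla\cdot j\|_{L^1}+\delta\le2\delta .
\end{equation}
The $g_k$ belong to a countable family determined by $\cR$.

\smallskip\noindent\emph{Step 3. Removal of the oscillating part.} By Lemma~\ref{lem:tame}, we can write
\[
 g_k=\av{g_k}/n_0+\dive V_k+h_k,\qquad\sum_k\|\eta_k\|_{L^1}\av{|h_k|}\le\delta,
\]
with tame fields $V_k$, again taken from a fixed countable family. They are all supported on one set $\cE^n$. Define
\[
 W_t(x,y)=-\frac\eps2\sum_k\big(\eta_k(t,\eps x)+\eta_k(t,\eps y)\big)V_k(x,y).
\]
Let $K\subset D$ be a compact neighbourhood of the spatial supports of all $\lambda_i$ and $\eta_k$. Lengths and degrees are bounded on $\cE^n$. Hence, for small $\eps$, the field $W$ lives on edges whose rescaled endpoints lie in $K$, and
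\[
 |W|\le C'\eps,\qquad\eps^{-1}\dive W=-\sum_k\eta_k\dive V_k+O(\eps).
\]
Together with \eqref{eq:expand} and \eqref{eq:ergodic}, this gives $\limsup_\eps\|\mathsf R(\hat m,\hat J+W)\|_\eps\le4\delta$.

\smallskip\noindent\emph{Step 4. Conclusion.} For $\vartheta\in(0,1)$, put
\[
 \tilde m=(1-\vartheta)\hat m+\vartheta\mathbf 1_K,\qquad\tilde J=(1-\vartheta)(\hat J+W).
\]
Fix $\vartheta$ so small that $\iota_\eps(\tilde m_t-\hat m_t)$ has total variation at most $\delta$ for all $t$ and all small $\eps$. The residual is only multiplied by $1-\vartheta$.

On $\cE^n$, convexity gives $F_e(1,1,j)\le n^2|j|$ for $|j|\le1/n$. Therefore, for small $\eps$,
\[
 F_e(\tilde m,\tilde J)\le F_e(\hat m,\hat J)+\vartheta F_e\big(\mathbf 1_K,\tfrac{1-\vartheta}{\vartheta}W\big)\le F_e(\hat m,\hat J)+n^2|W(e)|.
\]
The last term is $O(\eps)$ and is nonzero on $O(\eps^{-d})$ edges. So $(\tilde m,\tilde J)$ also satisfies \eqref{eq:energy}. Lemma~\ref{lem:absorb} turns this pair into an exact solution, without increasing the action and with an added mass that is asymptotically at most $4\delta$. These are the required curves.
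\end{proof}

\section{Analysis of the cell problem and examples}\label{sec:examples}

\begin{remark}[Change of lattice]\label{rem:lattice}
The Poisson models are stationary and ergodic under every lattice $M\Z^d$, and are also stationary under all translations. Averaging a representative over the translations in a fundamental cube gives a representative that is stationary under all translations. By Jensen's inequality, its cost is no larger. Thus $\fh$ does not depend on the lattice, and it is invariant under rotations if the costs are.
\end{remark}

\subsection{Poisson--Delaunay graphs and percolation clusters}

\begin{proof}[Proof of Theorem \ref{thm:examples}(i)]
\emph{Step 1. Local weights.} We may take $w(e)$ to be a measurable function of the same data as $F_e$. Put $\beta(e)=1/\max(\deg x,\deg y)$ and
\[
 \ell'(e)=\inf_{r,r'\ge0,\ \pm}\{F_e(r,r',\pm1)+\beta(e)(r+r')\}.
\]
Lower semicontinuity and $F_e(0,0,\pm1)>0$ imply $\ell'(e)>0$. By convexity, $F_e+\beta(e)(r+r')\ge\ell'(e)|j|$ for $|j|\ge1$. So the first inequality in (L2) holds with $\ell=\min(\ell',\beta)>0$ and $b=\beta\in L^1$.

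\smallskip\noindent\emph{Step 2. Good blocks.} Let $\Lambda_z=M(z+[0,1]^d)$. Call $z\in\Z^d$ \emph{good} if:
\begin{itemize}
\item every ball of radius $M/10$ centred in $M(z+[-2,3]^d)$ contains a point of $\cX$;
\item at most $N$ cells meet $\Lambda_z$, and all edges at their nuclei have $\ell\ge1/N$ and $w\le N$.
\end{itemize}
The first condition forces these cells and their neighbours to lie within distance $M/10$ of their nuclei. Hence goodness depends only on $\cX\cap M(z+[-3,4]^d)$. The probability of being bad is as small as we wish if $M$, and then $N$, is large.

Two sites are \emph{$*$-adjacent} if their $\ell^\infty$-distance is $1$. At most $C^n$ $*$-connected sets of $n$ sites contain a given site, and sites that are congruent modulo $8$ are independent. A union bound therefore allows us to fix $M$ and $N$ such that, for all $n$,
\begin{equation}\label{eq:peierls}
 \bP\big(\text{some $*$-connected set of $n$ sites containing $0$ has at least $n/2$ bad sites}\big)\le \mathrm e^{-n}.
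\end{equation}

\smallskip\noindent\emph{Step 3. Proof of (L2).} Consider a simple path between distinct $x,y\in\cX\cap B_R$. The blocks met by its cells form a $*$-connected set of $n\ge|x-y|/(M\sqrt d)$ sites, which contains the block of $x$. By \eqref{eq:peierls} and Borel--Cantelli, almost surely for large $R$, either $n\le C\log R$ or at least $n/2$ of these sites are good.

A cell that meets a good block meets at most $2^d$ blocks, and the edges at its nucleus have $\ell\ge1/N$. In the second case the path therefore has $\ell$-length at least $n/(2^{d+2}N)$. We conclude that $|x-y|\le C_0\,d_\ell(x,y)+C\log R$.

\smallskip\noindent\emph{Step 4. Proof of (L3).} All $*$-clusters $A$ of bad sites are finite. Let $\hat A$ be the union of $A$ and the finite nearest-neighbour components of $\Z^d\setminus A$. Let $\partial A$ be the set of sites outside $\hat A$ that are $*$-adjacent to $\hat A$, or equivalently to $A$. These sites are good. By a lemma of Kesten, $\partial A$ is nearest-neighbour connected; see \cite{Tim13}. Put $\cC=\Z^d\setminus\bigcup_A\hat A$.

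Let $\varrho\ge2$ be the least integer such that, for all $n\ge\varrho$, every bad cluster meeting $[-4n,4n]^d$ has fewer than $n$ sites. By \eqref{eq:peierls}, $\varrho$ has all moments. Since $\hat A$ lies in the bounding box of $A$, every $\hat A$ that meets $[-2\varrho,2\varrho]^d$ has $\ell^\infty$-diameter less than $\varrho$. This has two consequences.
\begin{enumerate}[(a)]
\item Any two sites of $\cC\cap[-2\varrho,2\varrho]^d$ are joined by a nearest-neighbour path of good sites in $[-3\varrho,3\varrho]^d$. Indeed, start with any path in the smaller cube, and replace its passage through each $\hat A$ by a path in $\partial A$.
\item Each site of $[-1,1]^d\setminus\cC$ lies in a maximal set $\hat A$, and then $\partial A\subset\cC\cap[-2\varrho,2\varrho]^d$. Indeed, if the connected good set $\partial A$ met some $\hat A'$, it would be enclosed by $A'$, and so would $\hat A$.
\end{enumerate}

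Let $G$ be the set of nuclei of the cells that meet $\bigcup_{z\in\cC}\Lambda_z$. To $Mz$ we assign the nucleus $\pi(Mz)$ of the cell containing the centre of $\Lambda_{z'}$. Here $z'$ is the site of $\cC$ nearest to $z$ in $\ell^\infty$, with ties broken lexicographically.

The cells meeting the blocks of a good nearest-neighbour path almost surely form a connected subgraph. By (a) and (b), the $d_w$-distances in the definition of $\Theta$ are at most $N^2(7\varrho)^d$, and $|\pi(0)|\le C\varrho$.

Suppose that a component of $\cX\setminus G$ meets $\Lambda_0$. Then $0\notin\cC$. The union of the cells of this component is connected and avoids the blocks of the set $\partial A$ given by (b). It thus lies within the blocks of $\hat A$ and has diameter at most $C\varrho$. As $|x-y|\le2\operatorname{diam}K_x$ for $y\sim x$, the edges at vertices in $\Lambda_0$ also have length at most $C\varrho$. Hence $\Theta\le C\varrho^d$, which proves (L3).

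Finally, let $w(e)\le C|e|$. A vertex in $\Lambda_0\setminus G$ is joined through its component to a vertex of $G$ whose cell meets a block of $\partial A$. This path has $w$-length at most $C\varrho\,\#(\cX\cap B_{C\varrho})$, which has all moments. So (L3) also holds with $G=\cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(ii)]
Conditions (L1) and (L2) are immediate. Take $G=\cX$, and let $\pi(z)$ be the vertex nearest to $z$, with ties broken lexicographically. We use two known estimates. First, $\bP(\cX\cap B_n=\emptyset)\le C\mathrm e^{-cn}$; see, for example, \cite{GM07}. Second, the probability that two sites $x,y$ are connected at graph distance larger than $C|x-y|$ is at most $C\mathrm e^{-c|x-y|}$ \cite[Theorem 1.1]{AP96}.

If $\cX$ meets $B_n$, it contains a vertex $x'$ with $2n\le|x'|\le2n+1$. By a union bound, outside an event of probability $Cn^{2d}\mathrm e^{-cn}$, all vertices of $\cX\cap B_n$ lie within graph distance $Cn$ of $x'$. Thus $\Theta$ has exponential tails.
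\end{proof}

\subsection{Wasserstein distances}

\begin{proof}[Proof of Corollary \ref{cor:Wp}]
The function $f_0$ is $1$-homogeneous, and it is even and $p$-homogeneous in $j$. For the field $J^i$ in \eqref{eq:Ji}, put $m(x)=\sum_y(w|J^i|)(x,y)$. By (L1), this pair has cost at most $\av{w|J^i|}<\infty$. By scaling and convexity, $f_0(1,\cdot)$ is finite, so $\|j\|=f_0(1,j)^{1/p}$ is a seminorm. It is a norm by Lemma~\ref{lem:growth}. The identification of $\bMA_{\rm hom}$ is the Benamou--Brenier formula for the convex cost $\|y-x\|^p$ \cite{Jim08}.

Now let $G=\cX$. Reparametrisation and concatenation in time show that $\cW_\eps$ satisfies the triangle inequality, and $\cW_\eps^p$ is jointly convex. By (L1) and homogeneity,
\[
F_e(r,r',j)\le w(e)^p|j|^p/\min(r,r')^{p-1}.
\]
The $\cW_\eps$-distance between unit masses at the endpoints of $e$ is therefore at most
\[
\eps\,w(e)\int_0^1\min(s,1-s)^{-1+1/p}\dd s=C_p\,\eps\,w(e).
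\]
Consequently, for every coupling $\gamma$ of $\iota_\eps m$ and $\iota_\eps m'$,
\[
 \cW_\eps(m,m')^p\le C_p^p\int\big(\eps\,d_w(x/\eps,y/\eps)\big)^p\dd\gamma(x,y).
\]

Apply the discrete Morrey inequality to the functions $z\mapsto d_w(\pi(z_0),\pi(z))$, whose increments are bounded by $\Theta(\tau_z\omega)$. Using the ergodic theorem for $\Theta^q$ and \eqref{eq:Theta}, we obtain
\[
\eps\,d_w(x/\eps,y/\eps)\le C|x-y|^{1-d/q}+o(1)
\]
uniformly on bounded sets. Hence $\cW_\eps(m^\eps,\tilde m^\eps)\to0$ whenever the embedded probability measures have uniformly bounded supports and the same weak limit.

Let $\iota_\eps m^{i,\eps}\to\mu^i$ for $i=0,1$, with supports in $\overline B_R$. Corollary~\ref{cor:bvp} for $D=\R^d$ gives $\liminf\cW_\eps(m^{0,\eps},m^{1,\eps})\ge\bW_{p,\|\cdot\|}(\mu^0,\mu^1)$. For the reverse inequality, take a recovery sequence for $D=B_{R+1}$ and normalise its mass by homogeneity. Enlarging the graph does not increase the action, so the triangle inequality and the previous paragraph give the matching upper bound. Uniform convergence follows by compactness.
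\end{proof}

\subsection{Poisson--Voronoi finite volumes}\label{sec:voronoi}

\begin{proof}[Proof of Theorem \ref{thm:voronoi}]
Let $n_e=(y-x)/|e|$. Decomposing $K_x$ into cones over its facets gives $\sum_{y\sim x}|e|s_e=2d\,|K_x|$. Mass transport gives $\av{|K_x|}=1$. Hence $\av{|e|s_e}=d$, and by isotropy
\begin{equation}\label{eq:iso}
 \av{|e|s_e\,n_e\otimes n_e}=\mathrm{Id}.
\end{equation}

\smallskip\noindent\emph{Step 1. Growth conditions.} By concavity, $\fm(\rho)/\rho$ decreases to a limit $k\ge0$. If $k>0$, then $\fm(r,r')\ge k\min(r,r')$. Every edge then admits a finite $w(e)$, and Theorem~\ref{thm:examples}(i) applies.

If $k=0$, then $\fm(r,r')\le\fm(\frac{r+r'}2)\le\eta(r+r')+C_\eta$ for every $\eta>0$. Young's inequality gives
\[
 |e||j|\le\delta F_e(r,r',j)+\frac{|e|s_e}{4\delta}\,\fm\Big(\frac r{|K_x|},\frac{r'}{|K_y|}\Big).
\]
Taking $\eta=2\delta^2/d$ proves (S), with $\beta(x,y)=|e|s_e/(2d|K_x|)$ and $b$ a multiple of $|e|s_e$.

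\smallskip\noindent\emph{Step 2. Bounds.} Set $m^\star(x)=\rho|K_x|$ and $J^\star(e)=s_e\,n_e\cdot j$. By the divergence theorem and \eqref{eq:iso}, this pair belongs to $\Rep(\rho,j)$ and has cost $|j|^2/\fm(\rho)$. In particular, $f_0$ is finite and equals $\fh$ for $\rho>0$.

Conversely, let $(m,J)\in\Rep(\rho,j)$. Apply the Cauchy--Schwarz inequality, and then Jensen's inequality for the probability weights $|e|s_e/d$. This gives
\[
 |j|^2\le\av{F(m,J)}\,\Big\langle|e|s_e\,\fm\Big(\frac{m(x)}{|K_x|},\frac{m(y)}{|K_y|}\Big)\Big\rangle\le\av{F(m,J)}\;d\,\fm(\rho).
\]
The density $\fh$ is $2$-homogeneous in $j$, and it is rotation invariant by Remark~\ref{rem:lattice}. This proves the stated form of $\fh$ and the two bounds.

\smallskip\noindent\emph{Step 3. Strict inequality.} Fix a unit vector $j$, and let $h$ be a bounded stationary function with $\av{|K_x|h}=0$. For small $t$, the pair $((\rho+th)|K_x|,J^\star)$ belongs to $\Rep(\rho,j)$. By the symmetry of $\fm$, the derivative of its cost at $t=0$ is
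\[
 -\frac{\fm'(\rho)}{\fm(\rho)^2}\av{|K_x|\,h\,B},\qquad\text{where}\quad B(x)=\frac1{2|K_x|}\sum_{y\sim x}|e|s_e\,(n_e\cdot j)^2\in[0,d].
\]
If $B$ is not almost surely constant, we take $h=B-\av{|K_x|B}$. The derivative is then negative whenever $\fm'(\rho)>0$, as required.

To see that $B$ is not constant, suppose that $K_x$ is a simplex and that $x$ approaches one of its vertices. Then $B(x)\to d\,(n\cdot j)^2$, where $n$ is the normal of the opposite facet. Every simplex with a marked interior point is approximated by a cell with positive probability: place one Poisson point near each reflection of the marked point in a facet, and no other point in a large ball. Choosing $n\parallel j$ and $n\perp j$ shows that $B$ takes values near $d$ and near $0$ with positive probability.

The assertion on the logarithmic mean follows from Corollaries~\ref{cor:bvp} and~\ref{cor:Wp}.
\end{proof}

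\subsection{Failure of homogenisation without a core}

\begin{example}\label{ex:fail}
Conditions (L1) and (L2) do not suffice for $\Gamma$-convergence. Let $d\ge2$, and give the edges of $\Z^d$ the cost $|j|$. Choose pairwise coprime integers $L_k=M_kN_k$ with $M_k\ge4^k$ and $N_{k+1}\ge4^kL_k$. Let $U_k$ be independent and uniform on $\{0,\dots,L_k-1\}^d$.

To each site $x\in U_k+(L_k\Z\times N_k\Z^{d-1})$, attach a dangling path through the points $x+n\se_1+2^{-k}\se_2$, $1\le n\le L_k$, whose edges have cost $|j|/2$. This graph satisfies Assumption~\ref{ass:graph}, and (L1) and (L2) hold with constant $w$ and $\ell$. Let $D=(0,1)^d$, and consider the data $(\delta_x,\delta_{x+t\se_1})$ with both points in $D$ and $t>0$.

Along $\eps_k=(N_kL_k)^{-1/2}$, the Borel--Cantelli lemma shows that eventually the paths of generation $k$ cross $D$ without interruption. Their rescaled spacing tends to $0$. Placing the data on such a path, we see that the lower $\Gamma$-limit of $\cMA_{\eps_k}$ is at most $t/2$.

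Along $\eps_k'=1/(kL_k)$, eventually no path of a later generation meets $D/\eps_k'$, and all other paths have rescaled length $O(1/k)$. Test \eqref{eq:dCE} with the first coordinate on $\Z^d$, extended as a constant along each dangling path. This shows that the lower $\Gamma$-limit of $\cMA_{\eps'_k}$ is at least $t$. Hence $\cMA_\eps$ almost surely has no $\Gamma$-limit.
\end{example}

\end{document}
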